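\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Nb}{\mathrm{N}}
\newcommand{\Sy}{\mathsf{S}}
\newcommand{\tor}{\mathsf{t}}
\newcommand{\cur}{\mathsf{r}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\symb}{symb}

\title{Derived intersections and Jacobi fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Ext algebra of a smooth subscheme in HKR coordinates, in every case where such coordinates exist. The answer is given by a Jacobi equation whose coefficients are read on the second infinitesimal neighborhood. The same equation solves the comparison problem for HKR isomorphisms, whose solution turns out not to be determined by first order data, and it yields Kashiwara's cycle class without any splitting assumption.
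\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $i \colon X \rightarrow Y$ be a closed embedding of smooth varieties over a field $\mathbf{k}$ of characteristic zero, with normal bundle $\Nb$. Locally on $X$, the derived self-intersection $i^*i_*\OO_X$ and the Yoneda algebra $\Ext^*_Y(\OO_X, \OO_X)$ are the exterior algebras of $\Nb^*$ and $\Nb$. Globally this is no longer so, and the main problem of the subject is to describe them by classes that can be read on the embedding.
\par \smallskip
For the diagonal, the answer is due to Kapranov \cite{Kap}, Markarian \cite{Mar} and Ramadoss \cite{Ram}. The Atiyah class makes $\mathrm{T}_X[-1]$ a Lie algebra, the Hochschild-Kostant-Rosenberg (HKR) isomorphism is its Poincar\'e-Birkhoff-Witt isomorphism, and the Todd class comes from the Jacobian of its exponential map.
\par \smallskip
In general, Arinkin and C\u{a}ld\u{a}raru \cite{AC} proved that an HKR isomorphism $i^*i_*\OO_X \simeq \Sym(\Nb^*[1])$ exists exactly when $\Nb^*$ extends to a vector bundle $\NN$ on the first neighborhood of $X$. We then say that $X$ is formal, and that $\NN$ is a quantization. Three questions arise. What is the Yoneda product in HKR coordinates? How do these coordinates depend on $\NN$? What replaces the Todd class? Explicit answers are known in special cases, where the normal sequence splits. Following an unpublished letter of Kashiwara, Grivaux \cite{GrHKR} attaches a cycle class to a splitting. He also states the second question as an open problem, solves it for two splittings in codimension two, and proposes a conjecture in higher codimension. Huang \cite{Hua} determines when two splittings give the same isomorphism. Under a further hypothesis called tameness, the cycle class is computed by Yu \cite{YuTodd}, and the Ext algebra by Calaque and Grivaux \cite{CG}.
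\par \smallskip
Splittings are rare: in projective space, only linear subspaces admit one \cite{VdV}. On the other hand all smooth curves, divisors, transverse zero loci and fibers of smooth morphisms are formal. Without a splitting, $\Nb[-1]$ is a Lie algebroid up to homotopy with nonzero anchor, whose enveloping algebra is the Ext algebra \cite{CCT}, \cite{YuAlg}. This structure encodes the whole formal neighborhood, and it does not directly provide formulas. The first order part is described by a free Lie algebroid in \cite{GrFree}, where extensions of sheaves to the first neighborhood are interpreted as connections.
\par \smallskip
Our goal is to answer the three questions for all formal cycles and all quantizations. We take literally the point of view of \cite{GrFree}: a quantization is an affine connection. We show that it has a torsion $T$ and a curvature $R$, which are elementary invariants of the second neighborhood. They define a Jacobi equation
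\[
(A'-A\,\tor_s)'=A\,\cur_s, \qquad A(0)=0, \quad A'(0)=1
\]
in the algebra $\bigoplus_p \mathrm{H}^p(X, \Lambda^p \Nb^* \otimes \mathcal{E}nd\, \Nb^*)$, and its solution governs everything. We obtain in this way the Yoneda product (Theorem \ref{structure}), the transition between any two HKR isomorphisms (Theorem \ref{comparison}), and the cycle class (Theorem \ref{class}). Two consequences can be stated without formulas. The Ext algebra of a formal cycle depends only on its second neighborhood, which was known for tame cycles \cite{CG}. By contrast, although each HKR isomorphism is built from first order data, the transition between two of them is not determined by these data in codimension three (Theorem \ref{counter}). This rules out any formula in the twisting classes alone, such as the recursion conjectured in \cite{GrHKR}.
\par \smallskip
The method transposes classical ideas: normal coordinates \cite{Hel}, the symbol calculus attached to a connection \cite{Wid}, \cite{LSX}, and the expression of an invariant Berezin integral by a Jacobian \cite{DP}. It stays at the level of derived categories. We do not compute the higher $\mathrm{A}_{\infty}$ products, and we do not treat cycles that are not formal.

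\section{Recollections}

\subsection{Lifted objects}
Let $\II$ be the ideal of $X$, let $d$ be its codimension, and let $X_n$ be the subscheme defined by $\II^{n+1}$. All functors are derived. We put
\[
V=\Nb^*[1], \qquad \Sy=\bigoplus_{p=0}^d \Sym^p V=\bigoplus_{p=0}^d \Lambda^p \Nb^*[p].
\]
Then $\Sy$ is a commutative algebra in the symmetric monoidal category $\mathrm{D}(X)$. We denote its unit by $\iota$ and its augmentation by $\varepsilon$.
\par \medskip
A \textit{lifted object} is a finite direct sum $\widetilde{E}$ of shifts of vector bundles on $X_1$. We denote it by its restriction $E$ to $X$. Given two lifted objects, a morphism from $E$ to $F$ in $\mathrm{D}(X)$ will be called a \textit{tensor}. A morphism between their direct images on $X_1$, $X_2$ or $Y$ will be called an \textit{operator} over that scheme. Direct images are omitted from the notation, so tensors are particular operators.

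\begin{definition}
A quantization of $X$ is a vector bundle $\NN$ on $X_1$ together with an isomorphism $\NN_{|X} \simeq \Nb^*$.
\end{definition}

We fix a quantization throughout. It turns $V$, its dual and $\Sy$ into lifted objects.
\par \medskip
Two standard facts follow from writing transition matrices. First, the lifts of a vector bundle $E$, if there is one, form a torsor under $\Ext^1_X(E, \Nb^* \otimes E)$. This group acts by Baer sum on the extension
\begin{equation} \label{lift}
0 \rightarrow \Nb^* \otimes E \rightarrow \widetilde{E} \rightarrow E \rightarrow 0.
\end{equation}
Second, the obstruction to extending $\widetilde{E}$ to $X_2$ is a class $o(\widetilde{E})$ in $\Ext^2_X(E, \Sym^2 \Nb^* \otimes E)$. Both the difference of two lifts and the class $o$ obey Leibniz rule with respect to tensor products, and they are compatible with Schur functors.

\subsection{Index notation} \label{index}
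We use abstract indices: a lower index stands for a factor $V$ in the target, an upper index for a factor $V$ in the source, and a repeated index for a composition. Permuting indices means applying the symmetry constraint of $\mathrm{D}(X)$. All Koszul signs are therefore built in, and formulas read as if $V$ were an ordinary vector space. For instance, the multiplication $V \otimes \Sy \rightarrow \Sy$ is written $x^a$, the universal derivation $\Sy \rightarrow V \otimes \Sy$ is written $\partial_a$, and
\[
\partial_a x^b=\delta_a^b+x^b \partial_a.
\]
When two copies of $\Sy$ are needed, we call them $\Sy_x$ and $\Sy_y$.
\par \medskip
The $\Sy$-linear endomorphisms of $V \otimes \Sy$ form the graded algebra
\[
\mathfrak{M}=\bigoplus_{p=0}^d \mathrm{H}^p(X, \Lambda^p \Nb^* \otimes \mathcal{E}nd\, \Nb^*).
\]
An element $M$ of $\mathfrak{M}$ acts on the invertible $\Sy$-module $\Sym^d V \otimes \Sy$ by multiplication by an element $\det M$ of $\bigoplus_p \mathrm{H}^p(X, \Lambda^p \Nb^*)$.

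\section{Quantizations as affine connections}

\subsection{Covariant derivatives}
Let $\eta \colon \OO_X \rightarrow V$ be the morphism in $\mathrm{D}(X_1)$ attached to the extension $\OO_{X_1}$ of $\OO_X$ by $\Nb^*$. For a lifted object $E$, we define an operator over $X_1$ by
\[
\nabla_E=\eta \otimes \id_{\widetilde{E}} \colon E \rightarrow V \otimes E.
\]
For a vector bundle, it is the class of \eqref{lift}. By adjunction, a morphism $f \colon E \rightarrow G$ in $\mathrm{D}(X)$ is the same thing as a morphism $f^{\flat} \colon \widetilde{E} \rightarrow G$ in $\mathrm{D}(X_1)$.

\begin{definition}
The covariant derivative of a tensor $f \colon E \rightarrow F$ is the tensor $\nabla(f) \colon E \rightarrow V \otimes F$ such that $\nabla(f)^{\flat}=\nabla_F \circ f^{\flat}$.
\end{definition}

Thus $\nabla(f)$ is the obstruction to extending $f$ to $X_1$. It vanishes for the symmetry constraints, and for $x$, $\partial$, $\iota$ and $\varepsilon$.

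\begin{proposition} \label{leibniz}
For any tensor $f \colon E \rightarrow F$, we have over $X_1$
\[
\nabla_F \circ f=(\id_V \otimes f) \circ \nabla_E+\nabla(f).
\]
Besides, $f \mapsto \nabla(f)$ obeys Leibniz rule for tensor products and for compositions.
\end{proposition}

\begin{proof}
The cone $\OO_{X_1} \oplus \Nb^*[1]$ of $\Nb^* \rightarrow \OO_{X_1}$ is a commutative dg-algebra resolving $\OO_X$, in which $\Nb^*[1]$ has square zero. The morphism $\eta$ is the projection on $\Nb^*[1]$, which is a derivation. Denoting by $m$ the natural maps from tensor products over $X_1$ to tensor products over $X$, we get
\begin{equation} \label{der}
\eta \circ m=m \circ (\eta \otimes \id+\id \otimes \eta) \colon \OO_X \otimes_{\OO_{X_1}} \OO_X \rightarrow V.
\end{equation}
For any $W$ in $\mathrm{D}(X)$, the operator $\id_W \otimes f$ is $m \circ (\id_W \otimes f^{\flat})$. Using this for $W=\OO_X$ and $W=V$,
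\begin{align*}
\nabla_F \circ f&=m \circ (\eta \otimes f^{\flat})+m \circ (\id \otimes (\nabla_F \circ f^{\flat})) \\
&=(\id_V \otimes f) \circ \nabla_E+\nabla(f).
\end{align*}
The rule for tensor products follows from \eqref{der}, since $(f \otimes g)^{\flat}=m \circ (f^{\flat} \otimes g^{\flat})$. The rule for compositions is obtained by composing the first formula on the right with $g^{\flat}$.
\end{proof}

We can now use the symbol $\nabla_a$ in the notation of \S \ref{index}. In a product of symbols, each one is applied to the target $G$ of the previous one: a tensor acts by the identity on the extra factors, and $\nabla$ acts as $\nabla_G$. By Proposition \ref{leibniz}, $\nabla$ commutes with permutations of factors and with $x$, $\partial$, $\iota$, $\varepsilon$.

\subsection{Torsion and curvature}
Let $\NN_{\mathrm{sym}}$ be the quotient of $\NN$ by the subsheaf $\Lambda^2 \Nb^*$ of $\II \NN=\Nb^* \otimes \Nb^*$. The $\OO_{X_1}$-modules $\NN_{\mathrm{sym}}$ and $\II/\II^3$ are both extensions of $\Nb^*$ by $\Sym^2 \Nb^*$, and in both of them $\II$ acts through the product $\Nb^* \otimes \Nb^* \rightarrow \Sym^2 \Nb^*$. Their Baer difference is therefore killed by $\II$, and defines a class
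\[
t(\NN) \in \Ext^1_X(\Nb^*, \Sym^2 \Nb^*).
\]
Because of the shift, the map $uv \mapsto u \otimes v+v \otimes u$ identifies $\Sym^2 \Nb^*[2]$ with the \textit{antisymmetric} part of $V \otimes V$.

\begin{proposition} \label{ricci}
For any lifted object $E$, we have over $X_2$
\[
\nabla_a \nabla_b-\nabla_b \nabla_a=T_{ab}^c \nabla_c+R^E_{ab},
\]
where the tensors $T \colon V \rightarrow V \otimes V$ and $R^E \colon E \rightarrow V \otimes V \otimes E$ are given, up to universal signs, by $t(\NN)$ and $o(\widetilde{E})$.
\end{proposition}

\begin{proof}
We can assume that $E$ is a vector bundle. Put $G=\Sym^2 \Nb^* \otimes E$ and $W=\II/\II^3 \otimes \widetilde{E}$. Up to sign, the left hand side is the Yoneda product of the extension $\NN_{\mathrm{sym}} \otimes \widetilde{E}$ with \eqref{lift}. By definition of $t(\NN)$, it suffices to show that the Yoneda product of
\begin{equation} \label{second}
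0 \rightarrow G \rightarrow W \rightarrow \Nb^* \otimes E \rightarrow 0
\end{equation}
with \eqref{lift} is $\pm\, o(\widetilde{E})$ over $X_2$.
\par \medskip
\fbox{\textit{A resolution of $E$}}
\par \medskip
On a finite affine cover, choose extensions $E_{\alpha}$ of $\widetilde{E}$ to $X_2$, and isomorphisms $\phi_{\alpha \beta} \colon E_{\beta} \rightarrow E_{\alpha}$ lifting the identity. Then $\II E_{\alpha}=W$ canonically, $\phi_{\alpha \beta}$ is the identity on $W$, and the cocycle
\[
c_{\alpha \beta \gamma}=\phi_{\alpha \beta} \phi_{\beta \gamma}-\phi_{\alpha \gamma} \colon E \rightarrow G
\]
represents $o(\widetilde{E})$. Let $(\mathcal{C}^{\bullet}, \check{d})$ denote \v{C}ech complexes of sheaves, and let $\mathcal{B}$ be the $\OO_{X_2}$-module of families $(e_{\alpha})$ of sections of the $E_{\alpha}$ whose images in $E$ glue. The complex $\mathcal{P}=[\mathcal{C}^0(W) \rightarrow \mathcal{B}]$ is a resolution of $E$. We define
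\[
\delta \colon \mathcal{B} \rightarrow \mathcal{C}^1(W), \qquad (\delta e)_{\alpha \beta}=\phi_{\alpha \beta} e_{\beta}-e_{\alpha}.
\]
It extends $\check{d}$. Since $\phi_{\alpha \beta}$ fixes $(\delta e)_{\beta \gamma}$, we have $(\check{d} \delta e)_{\alpha \beta \gamma}=c_{\alpha \beta \gamma}(\bar{e})$, where $\bar{e}$ is the image of $e$ in $E$.
\par \medskip
\fbox{\textit{The Yoneda product}}
\par \medskip
The pair $(\id, \pm \delta)$ is thus a graded map from $\mathcal{P}$ to $\mathcal{C}^{\bullet}(W)[1]$ that becomes a morphism of complexes modulo $G$. This morphism factors through $\mathcal{P}/[\mathcal{C}^0(G) \rightarrow \mathcal{C}^0(G)]$. That quotient contains the quasi-isomorphic subcomplex $[\Nb^* \otimes E \rightarrow \widetilde{E}]$, and $\delta$ vanishes on $\widetilde{E}$. Hence our morphism represents \eqref{lift}. Its composition with the connecting morphism of \eqref{second} is, up to sign, the failure of $(\id, \pm \delta)$ to commute with the differentials, which is $\pm c$.
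\end{proof}

We call $T$ the torsion and $R^E$ the curvature, and we write $R^c_{abe}$ for $R^V$. We have $R^{\OO_X}=0$, and Leibniz rule for $o$ gives
\begin{equation} \label{curvS}
R^{\Sy \otimes E}_{ab}=x^e R^c_{abe} \partial_c+R^E_{ab}.
\end{equation}

\subsection{HKR isomorphisms and symbols}
We consider the operator $D=x^a \nabla_a$ on $\Sy \otimes E$. It raises the degree in $\Sy$, so it is nilpotent. We put
\[
\gamma=e^D \iota \colon E \rightarrow \Sy \otimes E,
\]
and we denote by $\Gamma_E \colon i^*i_*E \rightarrow \Sy \otimes E$ the morphism adjoint to $\gamma$, seen as an operator over $Y$. The following result is due to Arinkin and C\u{a}ld\u{a}raru.

\begin{lemma} \label{hkr}
The morphism $\Gamma_E$ is an isomorphism.
\end{lemma}

\begin{proof}
The statement is local. We can assume that $\II=(f_1, \ldots, f_d)$, that $\widetilde{E}=\OO_{X_1}$, and that $\NN$ has a basis lifting the classes of the $f_j$. On the Koszul resolution $\OO_Y \otimes \Lambda(\theta_1, \ldots, \theta_d)$ of $\OO_X$, the components of $\nabla$ are then represented by $\pm \partial/\partial \theta_j$. Hence $\Gamma_E$ sends $\theta_{j_1} \cdots \theta_{j_p}$ to $\pm f_{j_1} \wedge \cdots \wedge f_{j_p}$.
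\end{proof}

The operator $\nabla^p$ on $\OO_X$ is the Yoneda product of the extensions $\NN^{\otimes j}$ for $0 \leq j<p$. These splice to the resolution used in \cite{AC}, so $\Gamma=\Gamma_{\OO_X}$ is the HKR isomorphism of \textit{loc.\ cit.}, up to sign conventions.
\par \medskip
By Lemma \ref{hkr} and adjunction, any operator $u \colon E \rightarrow F$ over $Y$ can be written uniquely as
\begin{equation} \label{symbol}
u=\symb(u) \circ \gamma=\sum_p \frac{1}{p!}\, u^{a_1 \ldots a_p} \nabla_{a_1} \cdots \nabla_{a_p},
\end{equation}
where $\symb(u) \colon \Sy \otimes E \rightarrow F$ is a tensor with components $u^{a_1 \ldots a_p}$. We call it the \textit{symbol} of $u$. For $E=\OO_X$ and $F=\OO_X[n]$, this is the HKR decomposition
\[
\Ext^n_Y(\OO_X, \OO_X) \simeq \bigoplus_p \mathrm{H}^{n-p}(X, \Lambda^p \Nb).
\]
We also put $\widehat{u}=\Gamma_F \circ i^*u \circ \Gamma_E^{-1}$. It is the unique tensor from $\Sy \otimes E$ to $\Sy \otimes F$ such that
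\begin{equation} \label{hat}
\gamma \circ u=\widehat{u} \circ \gamma.
\end{equation}
The map $u \mapsto \widehat{u}$ respects compositions, and $\symb(u)=\varepsilon \circ \widehat{u}$.

\section{The Ext algebra}

\subsection{The Jacobi equation}
If $f$ is an $\Sy$-linear tensor, Proposition \ref{leibniz} shows that $[D, f]$ is the $\Sy$-linear tensor $D(f)=x^a \nabla_a(f)$. For $s$ in $\mathbf{k}$, we introduce the Taylor series
\[
f_s=\sum_n \frac{s^n}{n!} D^n(f), \qquad \textrm{so that} \qquad e^{sD} f e^{-sD}=f_s.
\]
We define $\Sy$-linear tensors $\tor$, $\cur$ and $\rho$ by
\[
\tor_a^c=x^b T^c_{ab}, \qquad \cur_a^c=x^b x^e R^c_{abe}, \qquad \rho_a=x^b R^E_{ab}.
\]
The first two are elements of $\mathfrak{M}$, of degrees $1$ and $2$. The last one goes from $\Sy \otimes E$ to $V \otimes \Sy \otimes E$.

\begin{definition}
We denote by $A(s)$, $B(s)$ and $C^E(s)$ the solutions of
\begin{equation} \label{jacobi}
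\begin{cases}
A'=A\, \tor_s+B, & A(0)=0, \\
B'=A\, \cur_s, & B(0)=1, \\
(C^E)'=A\, \rho_s, & C^E(0)=0.
\end{cases}
\end{equation}
We write $A$ and $C^E$ for $A(1)$ and $C^E(1)$.
\end{definition}

The system is solved by induction on the degree in $\Sy$, and its solutions are polynomial in $s$. For instance,
\[
A(s)=s+\frac{s^2}{2}\, \tor+\frac{s^3}{6} \left(\tor^2+2D(\tor)+\cur \right)+\cdots
\]
In particular, $A$ is invertible.

\begin{proposition} \label{key}
For any lifted object $E$, we have over $X_2$
\[
\partial\, e^{sD} \iota=A(s)\, e^{sD} \iota\, \nabla_E+C^E(s)\, e^{sD} \iota.
\]
\end{proposition}

\begin{proof}
We work with operators from $\Sy \otimes E$ to $V \otimes \Sy \otimes E$. The definition of $D$, Proposition \ref{ricci} and \eqref{curvS} give
\begin{equation} \label{comm}
[\partial, D]=\nabla, \qquad [\nabla, D]=\tor\, \nabla+\cur\, \partial+\rho.
\end{equation}
Hence the operators $P=e^{sD} \partial\, e^{-sD}$ and $Q=e^{sD} \nabla e^{-sD}$ satisfy
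\[
P'=-Q, \qquad Q'=-\tor_s Q-\cur_s P-\rho_s.
\]
By \eqref{jacobi}, the derivative of $A(s)Q+B(s)P+C^E(s)$ vanishes. This operator is therefore equal to its value at $s=0$, which is $\partial$. We compose on the right with $e^{sD} \iota$, and we use that $\partial \iota=0$ and $\nabla \iota=\iota \nabla$.
\end{proof}

\subsection{Structure theorem}

\begin{theorem} \label{structure}
Let $X$ be a formal cycle in $Y$, endowed with any quantization.
\begin{enumerate}
\item[(a)] For any tensor $f$ and any lifted object $E$,
\[
\widehat{f}=\sum_n \frac{1}{n!}\, x^{a_1} \cdots x^{a_n} \nabla_{a_1} \cdots \nabla_{a_n}(f), \qquad \widehat{\nabla}_E=A^{-1}(\partial-C^E).
\]
\item[(b)] For any operators $u \colon E \rightarrow F$ and $v \colon F \rightarrow G$ over $Y$,
\[
\symb(v \circ u)=\symb(v) \circ \sum_p \frac{1}{p!}\, \widehat{u^{a_1 \ldots a_p}}\, \widehat{\nabla}_{a_1} \cdots \widehat{\nabla}_{a_p}.
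\]
In particular, this formula gives the Yoneda product on $\bigoplus_{p, q} \mathrm{H}^q(X, \Lambda^p \Nb)$.
\item[(c)] The algebra $\Ext^*_Y(\OO_X, \OO_X)$ is canonically isomorphic to the image of
\[
\Ext^*_{X_1}(\OO_X, \OO_X) \rightarrow \Ext^*_{X_2}(\OO_X, \OO_X).
\]
Hence it depends only on the second neighborhood of $X$. The same holds with $\OO_X$ replaced by any lifted object.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Extending $f$ by $\Sy$-linearity, we have $\gamma f=e^D f \iota=f_1 \gamma$. Proposition \ref{key} for $s=1$ reads $\gamma \nabla_E=A^{-1}(\partial-C^E) \gamma$. We conclude by \eqref{hat}.
\par \medskip
(b) We have $\symb(vu)=\varepsilon\, \widehat{v}\, \widehat{u}=\symb(v)\, \widehat{u}$, and $\widehat{u}$ is computed from \eqref{symbol}.
\par \medskip
(c) Let us call word a composition of tensors and of operators $\nabla$. We first show that any operator $u \colon E \rightarrow F$ over $X_1$ is a sum of words. Its restriction to $\widetilde{E}$ is $f^{\flat}$ for some tensor $f$. The exact triangle $\widetilde{E} \rightarrow E \rightarrow V \otimes E$ then gives $u=f+u' \nabla_E$ for some operator $u' \colon V \otimes E \rightarrow F$. We iterate, and the process stops because there is no nonzero operator from $V^{\otimes p} \otimes E$ to $F$ for large $p$.
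\par \medskip
The two identities used in (a) hold over $X_2$. Therefore any sum of words $u$ satisfies $\gamma u=g \gamma$ over $X_2$ for some tensor $g$, and so $u=(\varepsilon g) \gamma$. If $u$ vanishes over $Y$, then $\varepsilon g=0$ by uniqueness of symbols, and $u$ vanishes over $X_2$. Lastly, any operator over $Y$ is a sum of words by \eqref{symbol}. Thus direct image to $Y$ maps the image in the statement bijectively onto the Ext algebra, and it respects compositions.
\end{proof}

\subsection{The geodesic vector field}
We now apply Theorem \ref{structure} to the operator $D$ itself, acting on $\Sy_y \otimes E$. The tensor $C^E$ is linear in $R^E$ and its covariant derivatives, so it obeys the same rule \eqref{curvS}. Writing $C^c_{be}$ for $C^V$, we find that $\widehat{D}$ is the endomorphism of $\Sy_x \otimes \Sy_y \otimes E$ given by
\begin{equation} \label{spray}
\widehat{D}=y^a (A^{-1})_a^b \left( \frac{\partial}{\partial x^b}-y^e\, C^c_{be}\, \frac{\partial}{\partial y^c}-C^E_b \right),
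\end{equation}
where $A$ and $C$ have their coefficients in $\Sy_x$. For $E=\OO_X$, this is a derivation of $\Sy_x \otimes \Sy_y$, which we denote by $Z$. In general $\widehat{D}$ is a derivation of the module $\Sy_x \otimes \Sy_y \otimes E$ lying over $Z$.
\par \medskip
The next lemma says that straight lines through the origin are geodesics. Let $\Delta_s \colon \Sy_x \otimes \Sy_y \rightarrow \Sy_x$ be the algebra morphism given by $x \mapsto (1-s)x$ and $y \mapsto x$.

\begin{lemma} \label{radial}
For any lifted object $E$, we have $\Delta_0\, e^{-\widehat{D}}=\Delta_1$.
\end{lemma}

\begin{proof}
Since $T_{ab}$ and $R_{ab}$ are antisymmetric, contracting the lower index of $\tor$, $\cur$ or $\rho$ with $x^a$ gives zero. The same holds for their Taylor series. By uniqueness of solutions, \eqref{jacobi} gives
\[
x^a A_a^b(s)=s x^b, \qquad x^a B_a^b(s)=x^b, \qquad x^a C^E_a(s)=0.
\]
Hence $x^a$ kills all homogeneous components of $A^{-1}-1$, $C^V$ and $C^E$. By \eqref{spray},
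\[
\Delta_s \widehat{D}=\Delta_s\, y^a \frac{\partial}{\partial x^a}=-\frac{d}{ds} \Delta_s,
\]
so $\Delta_s\, e^{s \widehat{D}}$ does not depend on $s$.
\end{proof}

\section{Comparison of HKR isomorphisms}

\subsection{Setting}
Let $\NN'$ be a second quantization. We put a prime on the corresponding objects, so that $\nabla'_V=\nabla_V+\lambda$ for a tensor
\[
\lambda \in \Hom_X(V, V \otimes V)=\Ext^1_X(\Nb^*, \Nb^* \otimes \Nb^*),
\]
and every $\lambda$ occurs exactly once. We put $\ell^c=x^a x^b \lambda^c_{ab}$. It is the image of $\lambda$ in $\Ext^1_X(\Nb^*, \Lambda^2 \Nb^*)$. Leibniz rule for the difference of two lifts gives, on $\Sy$,
\begin{equation} \label{change}
D'=D+\ell^c \partial_c.
\end{equation}
We want to compute the automorphism $\Phi=\Gamma' \circ \Gamma^{-1}$ of $\Sy$.

\subsection{Comparison theorem}

\begin{theorem} \label{comparison}
Let $\NN$ and $\NN'$ be any two quantizations of $X$.
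\begin{enumerate}
\item[(a)] The automorphism $\Phi$ is the composition
\[
\Sy_x \hookrightarrow \Sy_x \otimes \Sy_y \xrightarrow{\ \exp(Z+Z_{\lambda})\ } \Sy_x \otimes \Sy_y \xrightarrow{\ x=0\ } \Sy_y,
\]
where $Z_{\lambda}$ is the derivation $y^a y^b\, \widehat{\lambda}^c_{ab}\, \partial/\partial y^c$.
\item[(b)] It is an algebra automorphism, and modulo terms of degree at least four,
\[
\Phi(x^e)=x^e+\frac{1}{2}\, \ell^e+\frac{1}{6} \left( D(\ell^e)+\ell^c \partial_c (\ell^e) \right)-\frac{1}{12}\, \ell^c\, \tor_c^e.
\]
\item[(c)] We have $\Gamma'=\Gamma$ if and only if $\ell=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By adjunction, $e^{D'} \iota=\Phi \circ \gamma$. In other words, $\Phi$ is the symbol of the operator $e^{D'} \iota \colon \OO_X \rightarrow \Sy_y$, computed with respect to $\NN$. By \eqref{change} and \eqref{spray}, $\widehat{D'}=Z+Z_{\lambda}$, and the result follows.
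\par \medskip
(b) The first assertion follows from (a). The restriction of $\Phi$ to $V$ is the component with $p=1$ of the symbol of $e^{D'} \iota$. Using \eqref{comm} and $\partial \iota=0$, we compute
\begin{align*}
D' \iota&=D \iota, \\
D'^2 \iota&=D^2 \iota+\ell^c \nabla_c \iota, \\
D'^3 \iota&=D^3 \iota+\ell^c \partial_c D^2 \iota+\left( D(\ell^e)+\ell^c \partial_c (\ell^e) \right) \nabla_e \iota+\ell^c D \nabla_c \iota.
\end{align*}
All terms but the last one are of the form \eqref{symbol}. For the last one, \eqref{comm} gives
\[
\partial_c D^2 \iota=(\nabla_c D+D \nabla_c) \iota=2 D \nabla_c \iota+\tor_c^e \nabla_e \iota,
\]
so its contribution for $p=1$ is $-\frac{1}{2} \ell^c\, \tor_c^e$.
\par \medskip
(c) One direction is \eqref{change}, the other one follows from (b).
\end{proof}

For quantizations coming from two splittings, a criterion for the equality $\Gamma'=\Gamma$ was first given in \cite{Hua}.

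\begin{corollary}
Every HKR isomorphism attached to a quantization comes from a unique torsion-free quantization. These isomorphisms form an affine space under $\mathrm{H}^1(X, \Lambda^2 \Nb^* \otimes \Nb)$.
\end{corollary}

\begin{proof}
Proposition \ref{ricci} for $E=\OO_X$ gives $T'_{ab}=T_{ab}+\lambda_{ab}-\lambda_{ba}$. Thus the antisymmetric part of $\lambda$ can be chosen in exactly one way to kill the torsion. By Theorem \ref{comparison} (c), the HKR isomorphism determines the symmetric part and is determined by it.
\end{proof}

\section{The cycle class}

\subsection{The dual HKR morphism}
Let $\omega=\det \Nb[-d]$. It is the lifted object inverse to $\Sym^d V$, and $\Sy \otimes \omega \simeq \bigoplus_p \Lambda^p \Nb[-p]$. We denote by $\int \colon \Sy \otimes \omega \rightarrow \OO_X$ the projection on the summand $\Sym^d V \otimes \omega=\OO_X$, and by
\[
\check{\Gamma} \colon \Sy \otimes \omega \rightarrow i^! i_* \OO_X
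\]
the morphism adjoint to the operator $\int e^{-D}$. Recall that $i^! \simeq i^* \otimes \omega$. For a lifted vector bundle $E$, the unit
\[
E \rightarrow i^! i_* E \simeq \Sy \otimes E \otimes \omega
\]
is an isomorphism onto the summand $\Sym^d V \otimes E \otimes \omega$, because its other components lie in negative Ext groups. It can be computed locally, where $\widetilde{E}$ is free. We can therefore normalize the isomorphism $i^! \OO_Y \simeq \omega$ so that the unit is the natural inclusion for all lifted objects.

\subsection{A determinant formula}

\begin{theorem} \label{class}
Let $K=\sum_n D^n(A(-1))/n!$. Then the composition
\[
\Sy \otimes \omega \xrightarrow{\ \check{\Gamma}\ } i^! i_* \OO_X \simeq i^* i_* \OO_X \otimes \omega \xrightarrow{\ \Gamma\ } \Sy \otimes \omega
\]
is the multiplication by $\det(-K)$. Hence $\check{\Gamma}$ is an isomorphism, and it identifies the natural morphism $\omega \simeq i^! \OO_Y \rightarrow i^! i_* \OO_X$ with the class
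\[
q_{\NN}(X)=\det(-K)^{-1} \in \bigoplus_p \mathrm{H}^p(X, \Lambda^p \Nb^*).
\]
\end{theorem}

The definition of $q_{\NN}(X)$ is the one given in \cite{GrHKR} for a splitting, up to sign conventions.

\begin{proof}
For $\psi \colon V \rightarrow \Sy_x \otimes \Sy_y$, we denote by $\psi^{\mathrm{top}}$ the induced morphism on $\Sym^d V$. By the description of the unit, the composition in the statement is
\begin{equation} \label{berezin}
f(y) \longmapsto \int_y e^{-\widehat{D}} \left( x^{\mathrm{top}} f(y) \right)=\int_y \psi^{\mathrm{top}} \cdot e^{-\widehat{D}}(f(y)), \qquad \psi=e^{-Z}(x).
\end{equation}
We put $z=y-x$, so that $\Sy_x \otimes \Sy_y=\Sy_x \otimes \Sy_z$, and $\Delta_0$ is given by $z=0$.
\par \medskip
\fbox{\textit{We have $\psi^b=z^a K_a^b$ modulo terms of degree at least two in $z$}}
\par \medskip
By Lemma \ref{radial}, $\Delta_0(\psi)=\Delta_1(x)=0$. For the linear term, we take $E=\OO_X$ and $s=-1$ in Proposition \ref{key}, and we apply $u \mapsto \widehat{u}$. This gives, on $\Sy_x$,
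\[
\frac{\partial}{\partial y}\, e^{-Z}=\widehat{A(-1)}\ e^{-\widehat{D}}\, A^{-1} \frac{\partial}{\partial x}.
\]
Here $A(-1)$ has its coefficients in $\Sy_y$, and $\widehat{A(-1)}$ is its Taylor series in $x$. Hence $\Delta_0\, \widehat{A(-1)}=K \Delta_0$. Using Lemma \ref{radial} again,
\[
\Delta_0 \left( \frac{\partial \psi}{\partial y} \right)=K\, \Delta_1(A^{-1})=K.
\]
\fbox{\textit{Computation of the integral}}
\par \medskip
As $\Sy_z$ vanishes in degrees greater than $d$, the first step gives $\psi^{\mathrm{top}}=\det K \cdot z^{\mathrm{top}}$. For the same reason, multiplication by $z^{\mathrm{top}}$ factors through $\Delta_0$. By Lemma \ref{radial},
\[
\Delta_0\, e^{-\widehat{D}}(f(y))=f(x).
\]
Lastly, the component of $z^{\mathrm{top}}$ of degree $d$ in $y$ is $y^{\mathrm{top}}$. It follows that \eqref{berezin} is the multiplication by $\pm \det K$, the sign coming from the exchange of two factors $\omega$.
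\par \medskip
On the summand $\Sym^d V \otimes \omega$, the operator $\int e^{-D}$ is the identity of $\OO_X$, whose adjoint is the unit. The constant term of the multiplier is therefore $1$. Since the constant term of $K$ is $-1$, the multiplier is $\det(-K)$.
\par \medskip
\fbox{\textit{The class}}
\par \medskip
The composition of $\OO_Y \rightarrow \OO_X$ with $\nabla$ vanishes. Hence $\Gamma$ sends the natural morphism $\OO_X \rightarrow i^* i_* \OO_X$ to $\iota$, and $\det(-K)\, q_{\NN}(X)=1$.
\end{proof}

\begin{remark}
For a torsion-free quantization, \eqref{jacobi} reduces to $A''=A\, \cur_s$, and
\[
q_{\NN}(X)=1-\frac{1}{6}\, \mathrm{tr}\, \cur-\frac{1}{12}\, \mathrm{tr}\, D(\cur)+\cdots
\]
These are the coefficients that occur in the expansion of a Riemannian volume form in normal coordinates.
\end{remark}

\section{Geometric applications}

\subsection{Two flat cases}
When the curvature of $V$ vanishes, the Jacobi equation can be solved in closed form in two opposite situations.
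\par \medskip
\fbox{Zero loci}
\par \medskip
Let $X$ be the zero locus of a transverse section of a vector bundle $\mathcal{E}$, and take $\NN=\mathcal{E}^*_{|X_1}$. The section induces an isomorphism of extensions $\NN_{\mathrm{sym}} \simeq \II/\II^3$, so $T=0$. Besides $R^V=0$, since $\NN$ extends to $Y$. Hence $q_{\NN}(X)=1$, and $\widehat{\nabla}=\partial$ on all tensor powers of $V$. Let us write the symbol of $u$ as a polynomial $\sum_p u^{a_1 \ldots a_p} \xi_{a_1} \cdots \xi_{a_p}/p!$. Then Theorem \ref{structure} says that the Yoneda product on $\mathrm{H}^*(X, \Lambda^* \Nb)$ is
\[
v \star u=\sum_n \frac{1}{n!}\, \frac{\partial^n v}{\partial \xi_{a_1} \cdots \partial \xi_{a_n}}\, \nabla_{a_1} \cdots \nabla_{a_n}(u).
\]
The term $n=0$ is the cup-product, and the other ones involve the obstruction to extending $u$ to $X_1$.
\par \medskip
\fbox{Tame cycles}
\par \medskip
Let $\sigma \colon X_1 \rightarrow X$ be a retraction, and take $\NN=\sigma^* \Nb^*$. Every tensor between objects built from $V$ extends to $X_1$ by pullback, so its covariant derivative vanishes. Tameness means that $\NN$ extends to $X_2$, that is $R^V=0$. In that case
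\[
A(s)=\frac{e^{s \tor}-1}{\tor}, \qquad \widehat{\nabla}=\frac{\tor}{e^{\tor}-1}\, \partial, \qquad q_{\NN}(X)=\det \frac{\tor}{1-e^{-\tor}}.
\]
These are the formulas for the product in an enveloping algebra and for its Duflo element, found in \cite{CG} and \cite{YuTodd}.

\subsection{Dependence on the second neighborhood}
A retraction $\sigma$ defines the quantization $\sigma^* \Nb^*$, hence an HKR isomorphism $\Gamma_{\sigma}$. It is proved in \cite{GrHKR} that this is the isomorphism given by the Atiyah-Kashiwara complex of $\sigma$. By Theorem \ref{comparison} (b), in codimension two the automorphism $\Gamma_{\sigma'} \circ \Gamma_{\sigma}^{-1}$ depends only on $(X_1, \sigma, \sigma')$. This is the last codimension where it does.

\begin{theorem} \label{counter}
There exist two embeddings of an abelian surface $X$ in smooth projective fivefolds, having the same first neighborhood $X_1$, and two retractions $\sigma$, $\sigma'$ of $X_1$, such that the automorphisms $\Gamma_{\sigma'} \circ \Gamma_{\sigma}^{-1}$ of $\Sym(\Nb^*[1])$ attached to the two embeddings are different.
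\end{theorem}

\begin{proof}
Let $\mathrm{E}$ be an elliptic curve, and put $X=\mathrm{E} \times \mathrm{E}$. Let $L$ be the pullback of a line bundle of degree one on the first factor, and let $v$ be a nonzero vector field along this factor. On $X \times \mathrm{E}$ we consider two line bundles $\mathcal{L}$: the pullback of $L$, and its product with the Poincar\'e bundle of the last two factors. Both restrict to $L$ on $X \times \{0\}$. We take for $Y$ the compactification $\mathbb{P}^1 \times \mathbb{P}(\OO \oplus \mathcal{L})$ of
\[
\mathbb{A}^1 \times \mathrm{Spec}_{X \times \mathrm{E}}(\Sym \mathcal{L}),
\]
and we embed $X$ as the zero section over the origins of $\mathbb{A}^1$ and $\mathrm{E}$. If $t_1$ and $t_2$ are local parameters at these origins, then in both cases
\[
\Nb^*=\OO_X t_1 \oplus \OO_X t_2 \oplus L, \qquad \OO_{X_1}=\OO_X \oplus \Nb^*.
\]
Let $\sigma$ be the retraction induced by the projection $Y \rightarrow X$, and let $\sigma'$ be given on functions by $f \mapsto f+v(f) t_1$.
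\par \medskip
\fbox{\textit{The class $\ell$}}
\par \medskip
If $g_{\alpha \beta}$ are transition functions of $L$, those of $\sigma'^* L$ are $g_{\alpha \beta}(1+t_1 v(g_{\alpha \beta})/g_{\alpha \beta})$. Hence $\ell$ vanishes on $t_1$ and $t_2$, and maps $L$ to $t_1 \wedge L[1]$ by the class $\pm c$, where $c=v \lrcorner\, c_1(L)$. This is a nonzero class in $\mathrm{H}^1(X, \OO_X)$, coming from the first factor.
\par \medskip
\fbox{\textit{The torsion of $\sigma^* \Nb^*$}}
\par \medskip
We see all sheaves as $\OO_X$-modules via the projection. The extension $\NN_{\mathrm{sym}}$ then splits, so $-t(\NN)$ is the class of $\II/\II^3$. Its only possibly nonzero component is the class $c'$ of
\[
0 \rightarrow t_2 L \rightarrow \mathcal{L}/t_2^2 \mathcal{L} \rightarrow L \rightarrow 0.
\]
For the first embedding, $c'=0$. For the second one, $c'$ is the Kodaira-Spencer class of the Poincar\'e bundle, so it is a nonzero class in $\mathrm{H}^1(X, \OO_X)$ coming from the second factor.
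\par \medskip
\fbox{\textit{Conclusion}}
\par \medskip
In Theorem \ref{comparison} (b), all terms but the last one depend only on $(X_1, \sigma, \sigma')$. The last one is a nonzero multiple of the composition
\[
V \xrightarrow{\ T\ } V \otimes V \xrightarrow{\ \ell \otimes \id\ } \Sym^2 V \otimes V \rightarrow \Sym^3 V.
\]
Its restriction to $L[1]$ is the element $\pm\, c \cup c'$ of
\[
\Ext^2_X(L, \Lambda^3 \Nb^*)=\mathrm{H}^2(X, \OO_X).
\]
It vanishes for the first embedding, and by the K\"unneth formula it does not vanish for the second one.
\end{proof}

\end{document}
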